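\documentclass[final]{amsart}
\usepackage{times}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vk}{\varkappa}
\newcommand{\ua}{\underline{a}}
\newcommand{\upsi}{\underline{\psi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spec}{spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
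\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Positive Heat Semigroups on Metric Graphs]{Positive Heat Semigroups on
Metric Graphs: Classification and Sharp Kernel Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The aim of this paper is to find all boundary conditions for which the Laplace
operator on a finite metric graph has a positivity preserving resolvent or
generates a positivity preserving semigroup. The boundary conditions are not
assumed to be self-adjoint, local, regular, or associated with a form. We give
a necessary and sufficient condition in terms of the vertex scattering matrix
and an explicit list of the boundary conditions satisfying it. For every
semigroup on the list we prove matching upper and lower bounds on the heat
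kernel for small times.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question of which boundary conditions
$A\upsi+B\upsi'=0$ on a finite metric graph make the heat equation preserve
positivity. The notation is collected in Section \ref{sec:basic}.

In \cite{KS} Kostrykin and Schrader called self-adjoint boundary conditions
\emph{positive} if the matrix $\1+\fS(\ii\vk)$, with $\fS$ the vertex
scattering matrix, has nonnegative entries for all large $\vk$. They proved
that on graphs without internal edges such conditions yield a positivity
preserving heat semigroup. In the presence of internal edges they needed more:
either all entries are strictly positive, or the conditions are local, the
entries at each vertex are strictly positive, and the graph has no tadpoles
\cite[Theorems 4.6, 5.1 and 6.3]{KS}. Their bounds on the negative spectrum
have since been sharpened in \cite{BL} and \cite{H1}. Our subject is the
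positivity theorem.

We will show that on every finite graph, and for completely arbitrary boundary
conditions, positivity in the above sense is necessary and sufficient for the
resolvent to preserve positivity at large values of the spectral parameter
(Theorem \ref{thm:resolvent}). We then determine all positive boundary
conditions (Theorem \ref{thm:normal}). This leads to the main result (Theorem
\ref{thm:main}): the Laplace operator generates a positivity preserving
semigroup if and only if the boundary conditions can be written as
\begin{equation}\label{intro}
\upsi=Uu,\qquad W\upsi'+Hu=0\qquad\text{for some }u\in\C^r,
\end{equation}
where $U$ and $W$ are rectangular matrices with nonnegative entries, $WU=\1$,
and $H$ is a real matrix with nonnegative off-diagonal entries.

For all these semigroups we determine the heat kernel for small times up to a
constant factor, uniformly in both space variables (Theorem \ref{thm:kernel}).
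As a consequence we find where the kernel is strictly positive, and we obtain a
formula of Varadhan type \cite{Varadhan} with an explicit distance which need
not be symmetric (Corollary \ref{cor:varadhan}).

The closest earlier results are the following. For boundary conditions
associated with a sectorial form, positivity has been characterized by
Cardanobile and Mugnolo \cite{CM} and, in the symmetric case, by Kant,
Klau{\ss}, Voigt and Weber \cite{KKVW}. This is the part of \eqref{intro} in
which the projection $UW$ is orthogonal (Remark \ref{rem:forms}). The case
$B=\1$ is also settled in \cite{BFN}. Outside the class of forms, Kostrykin,
Potthoff and Schrader gave sufficient conditions for local boundary conditions
and described Feller semigroups and Brownian motions on graphs \cite{KPS2},
\cite{KPS3}. Markovian conditions on an interval go back to Feller
\cite{Feller}. Hussein and Mugnolo \cite{HM} studied general boundary
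conditions on two half-lines and gave conditions for positivity in terms of
$\fS$. Hussein \cite{H2} characterized the boundary conditions which generate a
strongly continuous semigroup, positive or not. To our knowledge the positive
ones among them have not been classified before.

Expansions of heat kernels in walks, for standard and other scale invariant
self-adjoint conditions, are given in \cite{Roth}, \cite{KPS1}. For Gaussian
bounds and small time asymptotics under conditions of Kirchhoff type see
\cite{Mugnolo}, \cite{Haeseler}, \cite{BHJ}. Theorem \ref{thm:kernel} covers
every positive semigroup, and its upper and lower bounds have the same Gaussian
exponent and the same prefactor.

Section \ref{sec:examples} contains examples, among them the complete list of
positive boundary conditions on an interval.

\section{Basic Notions}\label{sec:basic}

Our setting is that of \cite{KS}, extended to non-self-adjoint conditions as in
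\cite{HKS}. A finite metric graph $(\cG,\ua)$ has internal edges $i\in\cI$,
identified with intervals $I_i=[0,a_i]$, and external edges $e\in\cE$,
identified with $I_e=[0,\infty)$. The letters $x,y$ denote points of the
disjoint union of these intervals. Their endpoints are called \emph{ends} and
are denoted by $p,q$. There are $n=|\cE|+2|\cI|$ of them. Since the boundary
conditions may be non-local, the way in which ends are grouped into vertices
plays no role.

Let $a_p\in(0,\infty]$ be the length of the edge containing the end $p$. If
$a_p<\infty$, we call $p$ internal and denote the opposite end by $\bar p$. We
write $p\sim x$ if $p$ and $x$ lie on the same edge, and then $x_p$ is the
distance between them along this edge. We fix a number $a\in(0,\infty)$ with
$a\le a_p$ for all $p$.

Put $\cH=\bigoplus_j L^2(I_j)$, $\cD=\bigoplus_j H^2(I_j)$ and $\cK=\C^n$, with
coordinates labelled by the ends. For $\psi\in\cD$ let $\upsi\in\cK$ be the
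vector of its values at the ends and $\upsi'\in\cK$ the vector of its
derivatives there, taken in the direction into the edge. For an
\emph{arbitrary} subspace $\cM\subset\cK\oplus\cK$ the Laplace operator
$\Delta(\cM,\ua)$ is the second derivative on the dense domain
\begin{equation*}
\{\psi\in\cD\,|\,\upsi\oplus\upsi'\in\cM\}.
\end{equation*}

If $\dim\cM=n$, then $\cM=\{\chi\oplus\chi'\,|\,A\chi+B\chi'=0\}$ with
$n\times n$ matrices $A,B$, unique up to a common invertible left factor.
Following \cite{HKS} we call $\cM$ \emph{regular} if $\dim\cM=n$ and
$\det(\vk B-A)$ does not vanish identically in $\vk$. In this case the matrices
\begin{equation}\label{R:def}
\begin{split}
\fS(\ii\vk;\cM)&:=-(A-\vk B)^{-1}(A+\vk B),\\
R(\vk)&:=(\vk B-A)^{-1}B=\frac{1}{2\vk}\big(\1+\fS(\ii\vk;\cM)\big)
\end{split}
\end{equation}
are rational functions of $\vk$.

For a matrix or vector $X$ we write $X\succcurlyeq0$ if all its entries are
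real and nonnegative. A square matrix $H$ is a \emph{Metzler matrix} if
$H+\omega\1\succcurlyeq0$ for some $\omega\ge0$. The next definition is
\cite[Definition 4.4]{KS} without the requirement of self-adjointness.

\begin{definition}
The subspace $\cM$ is \emph{positive} if it is regular and
$\1+\fS(\ii\vk;\cM)\succcurlyeq0$ for all sufficiently large $\vk>0$.
\end{definition}

It will be useful to replace the number $\vk$ in $R(\vk)$ by a matrix. Given an
$n\times n$ matrix $X$, consider the map
\begin{equation*}
\pi_X:\cM\to\cK,\qquad \chi\oplus\chi'\mapsto\chi'+X\chi.
\end{equation*}
If it is bijective, we say that $K_X$ \emph{exists} and define $K_X\zeta$ to be
the first component of $\pi_X^{-1}\zeta$.

\begin{lemma}\label{lem:KX}
(i) $K_X$ exists if and only if $\dim\cM=n$ and $BX-A$ is invertible. In this
case $K_X=(BX-A)^{-1}B$ and
$\cM=\{\chi\oplus\chi'\,|\,\chi=K_X(\chi'+X\chi)\}$. In particular,
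$R(\vk)=K_{\vk\1}$, and the function $R$ determines $\cM$.

(ii) If $K_X$ exists and $\|K_X(X-Y)\|<1$, then $K_Y$ exists and
\begin{equation*}
K_Y=\Sigma K_X,\qquad \1-K_YY=\Sigma(\1-K_XX),\qquad
\Sigma:=\sum_{k=0}^\infty\big(K_X(X-Y)\big)^k.
\end{equation*}
\end{lemma}

\begin{proof}
Bijectivity of $\pi_X$ requires $\dim\cM=n$. The vector
$\chi\oplus(\zeta-X\chi)$ then lies in $\cM$ exactly when
$(BX-A)\chi=B\zeta$. This gives (i). Part (ii) follows from the identities
$BY-A=(BX-A)(\1-K_X(X-Y))$ and $\1-K_XX=-(BX-A)^{-1}A$.
\end{proof}

\section{Positivity of the Resolvent}\label{sec:resolvent}

We write $G(\vk)=(\vk^2-\Delta(\cM,\ua))^{-1}$ whenever $\vk^2$ belongs to the
resolvent set. An operator on $\cH$ is \emph{positivity preserving} if it maps
nonnegative functions to nonnegative functions.

\begin{theorem}\label{thm:resolvent}
Let $\cM\subset\cK\oplus\cK$ be any subspace. Then $G(\vk)$ exists and is
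positivity preserving for all sufficiently large $\vk>0$ if and only if $\cM$
is positive.
\end{theorem}

For regular $\cM$ and $\cI=\emptyset$ this can be read off from the formula for
Green's function in \cite{KS}, \cite{HKS}. If $\cI\neq\emptyset$, the expansion
of that formula in walks has terms of both signs, because reflection
coefficients may be negative. We avoid these cancellations by comparing with
the Dirichlet Laplacian instead of the free one.

For $\Re\vk>0$ let
\begin{equation}\label{gamma}
\gamma_p(x)=\frac{\e^{-\vk x_p}-\e^{-\vk(2a_p-x_p)}}{1-\e^{-2\vk a_p}}
\quad\text{if }p\sim x,\qquad \gamma_p(x)=0\quad\text{otherwise},
\end{equation}
where exponentials containing $a_p=\infty$ are read as zero. The function
$\gamma_p$ solves $\psi''=\vk^2\psi$, equals $1$ at $p$ and vanishes at all
other ends. For $\vk>0$ it is nonnegative. Define $\gamma:\cK\to\cH$ and
$\gamma^T:\cH\to\cK$ by $\gamma\chi=\sum_p\chi_p\gamma_p$ and
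$(\gamma^T\varphi)_p=\int\gamma_p\varphi$. The vector of derivatives of
$\gamma\chi$ at the ends is $-\Lambda(\vk)\chi$, where the Dirichlet-to-Neumann
matrix $\Lambda$ (cf.\ \cite{BL}, \cite{H1}) has the entries
\begin{equation*}
\Lambda_{pp}=\vk\coth(\vk a_p),\qquad
\Lambda_{p\bar p}=-\frac{\vk}{\sinh(\vk a_p)}
\end{equation*}
for internal $p$, the entries $\Lambda_{pp}=\vk$ for the remaining $p$, and
zeros elsewhere. We set $K(\vk):=K_{\Lambda(\vk)}$.

Let $G_D(\vk)$ be the resolvent for the Dirichlet conditions $\upsi=0$. Its
kernel $G_D(x,y;\vk)$ is continuous, vanishes if $x$ or $y$ is an end, and is
nonnegative for $\vk>0$. The proof of the theorem uses the following formula of
Krein type (cf.\ \cite{Greiner}).

\begin{lemma}\label{lem:krein}
Let $\Re\vk>0$. Then $G(\vk)$ exists if and only if $K(\vk)$ exists, and in
this case $G(\vk)=G_D(\vk)+\gamma K(\vk)\gamma^T$. Thus $G(\vk)$ has the
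continuous kernel
\begin{equation}\label{krein}
G(x,y;\vk)=G_D(x,y;\vk)+\sum_{p,q}\gamma_p(x)K_{pq}(\vk)\gamma_q(y).
\end{equation}
For $\vk>0$ it is positivity preserving if and only if $K(\vk)\succcurlyeq0$.
\end{lemma}

\begin{proof}
The solutions in $\cD$ of $\vk^2\psi-\psi''=\varphi$ are
$\psi=G_D\varphi+\gamma\chi$ with $\chi\in\cK$. Green's identity gives
\begin{equation*}
\upsi=\chi,\qquad\upsi'=\gamma^T\varphi-\Lambda\chi.
\end{equation*}
Hence the solutions in the domain of $\Delta(\cM,\ua)$ correspond bijectively
to the preimages of $\gamma^T\varphi$ under $\pi_\Lambda$. The map $\gamma^T$
is onto, since the $\gamma_p$ are linearly independent. This proves the first
claim and \eqref{krein}. The last claim follows from \eqref{krein} and the
equality $G(p,q;\vk)=K_{pq}(\vk)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resolvent}]
For $\vk>0$ put $\mu=\vk\coth(\vk a)\ge\vk$ and $E=\mu\1-\Lambda(\vk)$. Since
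$\coth$ is decreasing, $E\succcurlyeq0$. Both $E$ and $\Lambda(\vk)-\vk\1$ are
$O(\vk\e^{-a\vk})$ as $\vk\to\infty$.

Let $\cM$ be positive. The rational function $R$ grows at most polynomially, so
$\|R(\mu)E\|\to0$. By Lemma \ref{lem:KX} with $X=\mu\1$ and $Y=\Lambda(\vk)$,
for large $\vk$ the matrix $K(\vk)$ exists and
\begin{equation}\label{series}
K(\vk)=\sum_{k=0}^\infty\big(R(\mu)E\big)^kR(\mu)\succcurlyeq0.
\end{equation}
By Lemma \ref{lem:krein}, $G(\vk)$ exists and is positivity preserving.

Conversely, let $G(\vk)$ exist and be positivity preserving for
$\vk\ge\vk_0>0$. Then the operator
$G(\vk_0)-G(\vk)=(\vk^2-\vk_0^2)G(\vk_0)G(\vk)$ is positivity preserving as
well. Evaluating its kernel at the ends we get
$0\preccurlyeq K(\vk)\preccurlyeq K(\vk_0)$. So $K(\vk)$ is bounded, and for
large $\vk$ Lemma \ref{lem:KX} applies with $X=\Lambda(\vk)$ and $Y=\vk\1$. It
shows that $\cM$ is regular and that
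\begin{equation}\label{close}
R(\vk)=K(\vk)+O(\vk\e^{-a\vk}).
\end{equation}
A nonzero rational function behaves at infinity like a nonzero multiple of a
power. Therefore every real rational function $f$ satisfies, for any
$\varepsilon>0$,
\begin{equation}\label{rational}
f(\vk)\ge-\e^{-\varepsilon\vk}\ \text{for large }\vk
\quad\Longrightarrow\quad f(\vk)\ge0\ \text{for large }\vk.
\end{equation}
By \eqref{close} this applies to $\Re R_{pq}$ and $\pm\Im R_{pq}$. Hence
$R(\vk)\succcurlyeq0$ for large $\vk$.
\end{proof}

\section{Positive Subspaces: A Normal Form}\label{sec:normal}

The next theorem reduces positivity of $\cM$ to a test on three matrices and
lists all subspaces which pass the test.

\begin{theorem}\label{thm:normal}
For a subspace $\cM\subset\cK\oplus\cK$ the following are equivalent.
\begin{itemize}
\item[(i)] $\cM$ is positive.
\item[(ii)] $\cM$ is regular and $R(\vk)=N+\vk^{-1}P+\vk^{-2}L+O(\vk^{-3})$ as
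$\vk\to\infty$, where $N\succcurlyeq0$, $P\succcurlyeq0$ and
$L+\omega P\succcurlyeq0$ for some $\omega\ge0$.
\item[(iii)] $\cM$ consists of the solutions $\chi\oplus\chi'$ of
\begin{equation}\label{normal}
(\1-UW)\chi=N\chi',\qquad W\chi'+HW\chi=0.
\end{equation}
Here $0\le r\le n$, $H$ is an $r\times r$ Metzler matrix, and
$U,W,N\succcurlyeq0$ are matrices of sizes $n\times r$, $r\times n$,
$n\times n$ with
\begin{equation}\label{relations}
WU=\1,\qquad N^2=0,\qquad NU=0,\qquad WN=0.
\end{equation}
\end{itemize}
In this case
\begin{equation}\label{R:normal}
R(\vk)=N+U(\vk-H)^{-1}W,\qquad P=UW,\qquad L=UHW.
\end{equation}
\end{theorem}

For $r=0$ all terms containing $U$, $W$ or $H$ are absent. Without the sign
conditions, \eqref{normal} is an instance of the quasi-Weierstrass form, which
was applied to graphs in \cite{H2}. Sign conditions on the spectral projection
of a matrix pencil occur in the theory of positive descriptor systems
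\cite{Virnik}, and matrix semigroups of the type $U\e^{sH}W$ in the theory of
Markov chains \cite{Doob}.

We need a version of Flor's description of nonnegative idempotent matrices
\cite{Flor}, for which we include a proof.

\begin{lemma}\label{lem:flor}
If $P^2=P\succcurlyeq0$, then $P=UW$ with $U,W\succcurlyeq0$ and $WU=\1$.
\end{lemma}

\begin{proof}
The columns $P_p$ of $P$ generate a pointed polyhedral cone. Choose one nonzero
vector on each of its extreme rays, and let $U\succcurlyeq0$ be the matrix with
these vectors $U_1,\dots,U_r$ as columns. They generate the cone, so $P=UW$
with $W\succcurlyeq0$. From $PU=U$ we get $U_\alpha=\sum_pU_{p\alpha}P_p$. By
extremality, $P_p$ is a multiple of $U_\alpha$ whenever $U_{p\alpha}>0$. For
each $\alpha$ there is such a $p$ with $P_p\ne0$, and then $U_{p\beta}=0$ for
all $\beta\neq\alpha$. Hence $U$ is injective, and $UWU=U$ yields $WU=\1$.
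\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
\emph{Step 1: (iii) implies (i), (ii) and \eqref{R:normal}.} Put $P=UW$,
$A=UHW-(\1-P)$ and $B=P+N$. Then
\begin{equation*}
A\chi+B\chi'=U\big(HW\chi+W\chi'\big)+\big(N\chi'-(\1-P)\chi\big).
\end{equation*}
Since $W$ annihilates the second bracket and $WU=\1$, this vanishes exactly
when \eqref{normal} holds. By \eqref{relations}, for $\vk\notin\spec H$ the
matrix $\vk B-A=U(\vk-H)W+(\1-P)+\vk N$ has the inverse
\begin{equation*}
U(\vk-H)^{-1}W+(\1-P)-\vk N.
\end{equation*}
Thus $\cM$ is regular, and multiplication by $B$ gives \eqref{R:normal}. Choose
$\omega\ge0$ with $H+\omega\succcurlyeq0$. Then
$L+\omega P=U(H+\omega)W\succcurlyeq0$, and for large $\vk$
\begin{equation*}
(\vk-H)^{-1}=\sum_{k=0}^\infty(\vk+\omega)^{-k-1}(H+\omega)^k\succcurlyeq0.
\end{equation*}

\emph{Step 2: each of (i) and (ii) implies (iii).} By \eqref{R:def},
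\begin{equation}\label{pseudo}
R(\vk)-R(\mu)=(\mu-\vk)R(\vk)R(\mu)
\end{equation}
for all large $\vk$ and $\mu$. Under (i) this shows that the nonnegative
entries of $R$ are eventually nonincreasing. So in both cases $R$ is bounded at
infinity and has a convergent expansion
\begin{equation*}
R(\vk)=N+\sum_{k=0}^\infty R_k\vk^{-k-1},\qquad N\succcurlyeq0.
\end{equation*}
Dividing \eqref{pseudo} by $\mu-\vk$ we obtain
$R(\vk)R(\mu)=\sum_{k,l\ge0}R_{k+l}\vk^{-k-1}\mu^{-l-1}$, and comparison of
coefficients gives
\begin{equation}\label{algebra}
N^2=0,\qquad NR_k=R_kN=0,\qquad R_kR_l=R_{k+l}.
\end{equation}
In particular, $P=R_0$ is idempotent and
$P=\lim_{\vk\to\infty}\vk^2R(\vk)^2$. Hence $P\succcurlyeq0$ under (i) as well
as under (ii).

Write $P=UW$ as in Lemma \ref{lem:flor} and put $L=R_1$, $H=WLU$. By
\eqref{algebra} we have $NU=NPU=0$, $WN=WPN=0$, $L=PLP=UHW$, and
$R_k=UH^kW$ for all $k$. This proves \eqref{relations} and \eqref{R:normal}.
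Under (ii), $H+\omega=W(L+\omega P)U\succcurlyeq0$. Under (i),
$(\vk-H)^{-1}=WR(\vk)U\succcurlyeq0$ for large $\vk$, so that
\begin{equation*}
H=\lim_{\vk\to\infty}\big(\vk^2(\vk-H)^{-1}-\vk\big)
\end{equation*}
is again a Metzler matrix. By Step 1 the subspace defined by \eqref{normal} has
the same function $R$ as $\cM$. By Lemma \ref{lem:KX} it equals $\cM$.
\end{proof}

\begin{remark}\label{rem:structure}
The matrices $N$, $P$, $L$ are determined by $\cM$, and the columns of $U$ span
the extreme rays of the cone generated by the columns of $P$. So the only
freedom in (iii) is to permute these columns and multiply them by positive
numbers, with the corresponding changes in $W$ and $H$.

Since no cancellation is possible in the product $WU=\1$, we have
\begin{equation}\label{disjoint}
W_{\alpha p}U_{p\beta}=0\qquad\text{for all }p\text{ and all }\alpha\ne\beta.
\end{equation}
All pairs $U,W$ are therefore obtained as follows. Choose disjoint nonempty
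sets of ends $S_1,\dots,S_r$. For $p\in S_\alpha$ let $U_{p\alpha}>0$ and
$W_{\alpha p}>0$ be the only nonzero entries in row $p$ of $U$ and column $p$
of $W$, subject to $\sum_{p\in S_\alpha}W_{\alpha p}U_{p\alpha}=1$. For each
remaining end $p$, let either row $p$ of $U$ or column $p$ of $W$ vanish, and
let the other be an arbitrary nonnegative vector.
\end{remark}

\section{Generators of Positivity Preserving Semigroups}\label{sec:semigroups}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $(\cG,\ua)$ be a finite metric graph and $\cM\subset\cK\oplus\cK$ any
subspace. The following are equivalent.
\begin{itemize}
\item[(i)] $\Delta(\cM,\ua)$ generates a strongly continuous, positivity
preserving semigroup on $\cH$.
\item[(ii)] $\cM$ is positive and $\fS(\ii\vk;\cM)$ stays bounded as
$\vk\to\infty$.
\item[(iii)] There are $0\le r\le n$, matrices $U,W\succcurlyeq0$ of sizes
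$n\times r$ and $r\times n$ with $WU=\1$, and an $r\times r$ Metzler matrix $H$
such that
\begin{equation*}
\cM=\{Uu\oplus\chi'\,|\,u\in\C^r,\ \chi'\in\cK,\ W\chi'+Hu=0\}.
\end{equation*}
\end{itemize}
In particular, (i) depends neither on the edge lengths nor on which pairs of
ends are joined by internal edges.
\end{theorem}

That generation is equivalent to regularity together with boundedness of $\fS$
is due to Hussein \cite{H2}. In our situation it follows quickly from Lemma
\ref{lem:krein}, so we give the argument.

\begin{proof}
By \eqref{R:def} and \eqref{R:normal}, a positive subspace has bounded $\fS$
exactly when $N=0$. Thus (ii) and (iii) are equivalent by Theorem
\ref{thm:normal}.

Assume (i). For large $\vk$ the resolvent is the Laplace transform of the
semigroup. Hence it is positivity preserving and $\|G(\vk)\|=O(\vk^{-2})$. By
Theorem \ref{thm:resolvent}, $\cM$ is positive. For $\vk>0$ the map $\gamma^T$
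is the adjoint of $\gamma$, and \eqref{gamma} gives
$2\vk\gamma^T\gamma\to\1$ as $\vk\to\infty$. Therefore
\begin{equation*}
K(\vk)=(\gamma^T\gamma)^{-1}\gamma^T\big(G(\vk)-G_D(\vk)\big)
\gamma(\gamma^T\gamma)^{-1}=O(\vk^{-1}).
\end{equation*}
By \eqref{close}, $R(\vk)=O(\vk^{-1})$, which proves (ii).

Assume (iii). The vector $Uu\oplus(\zeta-\Lambda Uu)$ lies in $\cM$ exactly
when $Z(\vk)u=W\zeta$, where
\begin{equation*}
Z(\vk):=W\Lambda(\vk)U-H.
\end{equation*}
So $K(\vk)$ exists if and only if $Z(\vk)$ is invertible, and then
\begin{equation}\label{K:Z}
K(\vk)=UZ(\vk)^{-1}W.
\end{equation}
Let $|\vk|\to\infty$ in the sector $|\arg\vk|\le\pi/3$. Then
$Z(\vk)=\vk\1-H+o(1)$, so that $K(\vk)=O(|\vk|^{-1})$. Moreover $\|\gamma\|$
and $\|\gamma^T\|$ are $O(|\vk|^{-1/2})$, and $\|G_D(\vk)\|=O(|\vk|^{-2})$.
Lemma \ref{lem:krein} gives $\|G(\vk)\|=O(|\vk|^{-2})$. Being densely defined,
$\Delta(\cM,\ua)$ thus generates a strongly continuous analytic semigroup
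\cite[Theorem II.4.6]{EN}. It preserves positivity by Theorem
\ref{thm:resolvent} and Euler's formula
$\e^{t\Delta}\varphi=\lim_{k\to\infty}(1-t\Delta/k)^{-k}\varphi$.
\end{proof}

Self-adjoint Laplace operators are semibounded and always generate a semigroup.
Theorem \ref{thm:resolvent} and Euler's formula therefore give the following
final form of \cite[Theorem 6.3]{KS}.

\begin{corollary}\label{cor:sa}
If $\Delta(\cM,\ua)$ is self-adjoint, its heat semigroup is positivity
preserving if and only if $\cM$ is positive.
\end{corollary}

\begin{remark}\label{rem:forms}
The boundary conditions treated by form methods, called m-sectorial in
\cite{HKS}, \cite{HM}, read $(\1-P)\upsi=0$, $P\upsi'+L\upsi=0$ with an
\emph{orthogonal} projection $P$ and $L=PLP$. For them $R(\vk)=(\vk-L)^{-1}P$.
Hence the conditions in Theorem \ref{thm:main} are m-sectorial exactly when
$UW$ is symmetric. In that case the list (iii), and with it Corollary
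\ref{cor:sa}, can also be derived from the criteria in \cite{CM}, \cite{KKVW}.
These criteria do not apply when the projection is oblique.
\end{remark}

The same tools settle three related questions. The first part below replaces
``sufficiently large $\vk$'' by the exact range. We write $\one$ for a vector
with all entries equal to $1$. By Remark \ref{rem:structure} we can always
arrange that $W\one=\one$.

\begin{proposition}\label{prop:more}
Let $\cM$ satisfy the conditions of Theorem \ref{thm:main}, and write
$\Delta=\Delta(\cM,\ua)$.
\begin{itemize}
\item[(i)] For $\vk>0$, the resolvent $G(\vk)$ exists and is positivity
preserving if and only if all leading principal minors of $Z(\vk)$ are
positive. This is also equivalent to $\vk^2>\sup\Re\spec\Delta$.
\item[(ii)] Let $W\one=\one$. The semigroup $\e^{t\Delta}$ leaves the set
$\{\varphi\in\cH\,|\,0\le\varphi\le1\}$ invariant if and only if
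$U\one\preccurlyeq\one$ and $H\one\preccurlyeq0$.
\item[(iii)] Let $\cM'$ also satisfy the conditions of Theorem \ref{thm:main}.
Then $\e^{t\Delta(\cM',\ua)}-\e^{t\Delta}$ is positivity preserving for all
$t>0$ if and only if $\fS(\ii\vk;\cM')\succcurlyeq\fS(\ii\vk;\cM)$ for all
large $\vk$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{K:Z} we have $Z^{-1}=WKU$, so $K\succcurlyeq0$ is equivalent to
$Z^{-1}\succcurlyeq0$. By \eqref{disjoint} the off-diagonal entries of $Z$ are
nonpositive. A real matrix of this kind has a nonnegative inverse if and only
if its leading principal minors are positive \cite[Theorem 6.2.3]{BP}. Finally,
the resolvent of the generator of a positive semigroup exists and is positive
at a real point if and only if this point exceeds the spectral bound
\cite[Lemma VI.1.9]{EN}.

(ii) By the Laplace transform and Euler's formula, invariance means that
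$\vk^2\int G(x,y;\vk)\,dy\le1$ for all $x$ and all large $\vk$. Integration
gives $\vk^2\int G_D(x,y;\vk)\,dy=1-\sum_p\gamma_p(x)$ and
$\vk^2\int\gamma_q=(\Lambda\one)_q$. By \eqref{krein} the condition becomes
$(\1-K\Lambda)\one\succcurlyeq0$ for large $\vk$. This is equivalent to
$(\1-\vk R(\vk))\one\succcurlyeq0$ for large $\vk$. Indeed, one direction
follows from \eqref{close} and \eqref{rational}, and the other from Lemma
\ref{lem:KX}(ii) with $X=\mu\1$, $Y=\Lambda$, where $\Sigma\succcurlyeq0$ as in
\eqref{series}. By \eqref{R:normal} the last condition reads
\begin{equation*}
U\one+U(\vk-H)^{-1}H\one\preccurlyeq\one\qquad\text{for large }\vk.
\end{equation*}
The two stated inequalities imply this. Conversely, letting $\vk\to\infty$
gives $U\one\preccurlyeq\one$. Applying $W$ gives
$\vk(\vk-H)^{-1}H\one\preccurlyeq0$, and in the limit $H\one\preccurlyeq0$.

(iii) Let primes refer to $\cM'$. By the Laplace transform, Euler's formula and
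\eqref{krein}, the semigroups are ordered if and only if
$K'(\vk)\succcurlyeq K(\vk)$ for large $\vk$. This follows from
$R'\succcurlyeq R$ by \eqref{series}, and implies it by \eqref{close} and
\eqref{rational}.
\end{proof}

\section{The Heat Kernel: Two-Sided Estimates}\label{sec:kernel}

In this section $\cM$ is given by $U,W,H$ as in Theorem \ref{thm:main}(iii).
The relation $f\asymp g$ means that $C^{-1}g\le f\le Cg$ with a constant $C>0$
depending only on $\cM$ and $\ua$.

\subsection{Directed Walks}

We adapt the walks of \cite{KS} to the normal form. Call the indices
$1,\dots,r$ \emph{nodes}. There are two kinds of \emph{steps} from a node
$\alpha$ to a node $\beta$.
\begin{itemize}
\item[(i)] For each internal end $p$ with $W_{\alpha p}U_{\bar p\beta}>0$ there
is a \emph{passage}, of length $a_p$ and weight
$2W_{\alpha p}U_{\bar p\beta}$.
\item[(ii)] If $\alpha\neq\beta$ and $H_{\alpha\beta}>0$, there is a
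\emph{jump}, of length $0$ and weight $H_{\alpha\beta}$.
\end{itemize}
A \emph{walk} from the end $p$ to the end $q$ consists of nodes
$\alpha_0,\dots,\alpha_k$, $k\ge0$, with $U_{p\alpha_0}W_{\alpha_kq}>0$,
together with a step from each of these nodes to the next. Its length is the
sum of the lengths of the steps. Its weight is $U_{p\alpha_0}W_{\alpha_kq}$
times the product of their weights.

Let $d_{pq}$ be the least length of a walk from $p$ to $q$, with
$d_{pq}=\infty$ if there is no such walk. If $d_{pq}<\infty$, let $m_{pq}$ be
the least number of jumps in a walk of length $d_{pq}$, and let $c_{pq}>0$ be
the total weight of the finitely many walks with length $d_{pq}$ and $m_{pq}$
jumps.

Denote by $\Pi(x,y)$ the set of pairs $(p,q)$ with $p\sim x$, $q\sim y$ and
$d_{pq}<\infty$. It has at most four elements. For $(p,q)\in\Pi(x,y)$ and $t>0$
put
\begin{equation*}
\ell_{pq}=x_p+d_{pq}+y_q,\qquad \tau_{pq}=\frac{t}{\ell_{pq}+\sqrt t}.
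\end{equation*}
Let $g_t(s)=(4\pi t)^{-1/2}\e^{-s^2/4t}$, and let $\Gamma^D_t(x,y)$ be the
classical heat kernel for Dirichlet conditions at all ends. It vanishes unless
$x$ and $y$ lie on the same edge.

\begin{theorem}\label{thm:kernel}
The operator $\e^{t\Delta(\cM,\ua)}$ has an integral kernel $\Gamma_t(x,y)$,
jointly continuous in $t>0$, $x$ and $y$. There is $t_0>0$ such that for all
$t\in(0,t_0]$ and all $x,y$
\begin{multline}\label{twosided}
\Gamma_t(x,y)-\Gamma_t^D(x,y)\\ \asymp\sum_{(p,q)\in\Pi(x,y)}
\min\Big\{1,\frac{a_p-x_p}{\tau_{pq}}\Big\}
\min\Big\{1,\frac{a_q-y_q}{\tau_{pq}}\Big\}\,
\tau_{pq}^{m_{pq}}\,g_t(\ell_{pq}).
\end{multline}
\end{theorem}

Put $\delta(x,y)=1$ if $x$ and $y$ lie on the same edge, and $\delta(x,y)=0$
otherwise. Let $\varrho(x,y)$ be the least of the numbers $\ell_{pq}$ with
$(p,q)\in\Pi(x,y)$ and, if $\delta(x,y)=1$, the number $|x-y|$. The minimum of
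the empty set is $\infty$.

\begin{corollary}\label{cor:varadhan}
Let $x,y$ be interior points of edges. If $\varrho(x,y)=\infty$, then
$\Gamma_t(x,y)=0$ for all $t>0$. Otherwise $\Gamma_t(x,y)>0$ for all $t>0$, and
as $t\to0$
\begin{equation}\label{asymp}
\Gamma_t(x,y)=(1+o(1))\Big(\delta(x,y)g_t(x-y)+\sum_{(p,q)\in\Pi(x,y)}
2c_{pq}\Big(\frac{2t}{\ell_{pq}}\Big)^{m_{pq}}g_t(\ell_{pq})\Big).
\end{equation}
In particular, $-4t\log\Gamma_t(x,y)\to\varrho(x,y)^2$.
\end{corollary}

\subsection{Proof of Theorem \ref{thm:kernel}}

We write Green's function as a Laplace transform in the variable $\vk$ and then
pass to the variable $\vk^2$. This is the classical transmutation from the wave
equation to the heat equation (see \cite{Kannai}). The first lemma shows that
no cancellation takes place at the wave front. We fix two ends $p,q$ and write
$d,m,c$ for $d_{pq},m_{pq},c_{pq}$.

\begin{lemma}\label{lem:wave}
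If $d=\infty$, then $K_{pq}(\vk)=0$ for large $\vk>0$. If $d<\infty$, there are
a measurable function $w:[0,\infty)\to\R$ and a constant $C_0$ such that
\begin{equation}\label{wave}
\frac{K_{pq}(\vk)}{(1-\e^{-2\vk a_p})(1-\e^{-2\vk a_q})}
=\e^{-\vk d}\int_0^\infty\e^{-\vk s}w(s)\,ds
\end{equation}
for large $\vk>0$, and
\begin{equation}\label{front}
\Big|w(s)-c\,\frac{s^m}{m!}\Big|\le C_0s^{m+1}\e^{C_0s},\qquad s\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Expand $\coth$ and $1/\sinh$ in exponentials and use $WU=\1$ and
\eqref{disjoint}. This gives $Z(\vk)=\vk(\1-Q)$ with
\begin{equation}\label{Q}
\begin{split}
Q_{\alpha\beta}=\frac{H_{\alpha\beta}}{\vk}
&+\sum_{b}\sum_{l\ge0}2W_{\alpha b}U_{\bar b\beta}\,\e^{-(2l+1)\vk a_b}\\
&-\delta_{\alpha\beta}\sum_{b}\sum_{l\ge1}2W_{\alpha b}U_{b\alpha}\,
\e^{-2l\vk a_b},
\end{split}
\end{equation}
where $b$ runs over the internal ends. The sum of the moduli of all terms in
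\eqref{Q} tends to zero as $\vk\to\infty$. By \eqref{K:Z},
$K=\vk^{-1}\sum_{k\ge0}UQ^kW$ for large $\vk$. Insert \eqref{Q}, expand the two
denominators in \eqref{wave} in geometric series, and multiply out without
collecting terms. The left-hand side of \eqref{wave} becomes a series
\begin{equation}\label{terms}
\sum_\nu\beta_\nu\,\vk^{-m_\nu-1}\e^{-\vk d_\nu},
\qquad\beta_\nu\in\R\setminus\{0\},
\end{equation}
which converges absolutely for $\vk\ge\vk_1$, say. The $m_\nu$ are nonnegative
integers. The $d_\nu$ are finite sums of edge lengths, so only finitely many of
their values lie in any bounded interval. Call $(d_\nu,m_\nu)$ the \emph{type}
of a term, and order the types lexicographically.

The nonzero terms $H_{\alpha\beta}/\vk$ with $\alpha\ne\beta$ correspond to
jumps. The nonzero terms with $l=0$ in the first double sum of \eqref{Q}
correspond to passages. Hence the terms of \eqref{terms} built only from these
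factors, and from the leading terms $1$ of the two geometric series, correspond
bijectively to the walks from $p$ to $q$. For them $\beta_\nu$ is the weight,
$d_\nu$ the length and $m_\nu$ the number of jumps.

Take any other term. Delete its factors $H_{\alpha\alpha}/\vk$, its factors
from the second double sum of \eqref{Q}, and its factors from the geometric
series. In the factors from the first double sum replace $l$ by $0$. None of
the deleted factors changes the node, so the result is a walk from $p$ to $q$,
and its type is strictly smaller than that of the term. It follows that
\eqref{terms} is empty if $d=\infty$. If $d<\infty$, the least type is $(d,m)$,
and the coefficients of the terms of this type add up to $c$.

Now define
\begin{equation*}
w(s)=\sum_{\nu:\,d_\nu\le d+s}\beta_\nu\frac{(s+d-d_\nu)^{m_\nu}}{m_\nu!}.
\end{equation*}
Since $\sigma^k/k!\le\vk_1^{-k}\e^{\vk_1\sigma}$ for $\sigma\ge0$, the sum of
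the moduli of the terms is at most $C\e^{\vk_1s}$. Termwise integration
therefore gives \eqref{wave} for $\vk>\vk_1$. Choose $\varepsilon>0$ such that
no $d_\nu$ lies in $(d,d+\varepsilon]$. For $s\le\varepsilon$ the difference
$w(s)-cs^m/m!$ consists of the terms with $d_\nu=d$ and $m_\nu\ge m+1$, so its
modulus is at most $(s/\varepsilon)^{m+1}C\e^{\vk_1\varepsilon}$. For
$s\ge\varepsilon$ the estimate \eqref{front} follows from
$|w(s)|\le C\e^{\vk_1s}$.
\end{proof}

Let $d<\infty$. The function $h_t(s)=(s/t)g_t(s)$ satisfies
\begin{equation}\label{subord}
\int_0^\infty\e^{-\vk^2t}h_t(s)\,dt=\e^{-\vk s},\qquad s,\vk>0.
\end{equation}
We put
\begin{equation*}
F_t(\ell)=\int_0^\infty w(s)h_t(\ell+s)\,ds,\qquad
\tau=\tau_t(\ell)=\frac{t}{\ell+\sqrt t},\qquad\ell\ge0.
\end{equation*}
By dominated convergence $F_t(\ell)$ is jointly continuous and smooth in
$\ell$, and it tends to zero together with its $\ell$-derivatives as
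$\ell\to\infty$. We set $F_t(\infty)=0$.

\begin{lemma}\label{lem:F}
There is $t_1>0$ such that for $0<t\le t_1$
\begin{equation*}
F_t(\ell)\asymp\tau^mg_t(\ell)\quad(\ell\ge0),\qquad
F_t''(\ell)\asymp\tau^{m-2}g_t(\ell)\quad(\ell\ge a/2).
\end{equation*}
For fixed $\ell>0$ we have $F_t(\ell)=(1+o(1))\,2c\,(2t/\ell)^mg_t(\ell)$ as
$t\to0$.
\end{lemma}

\begin{proof}
Put $\theta=\ell/(\ell+\sqrt t)\in[0,1]$. Then $\ell\tau/t=\theta$ and
$\tau^2/t=(1-\theta)^2$. Hence for $v\ge0$
\begin{equation}\label{scaling}
\frac{\ell+\tau v}{t}=\frac{\theta+(1-\theta)^2v}{\tau},\qquad
g_t(\ell+\tau v)=g_t(\ell)f_\theta(v),
\end{equation}
where
\begin{equation}\label{f}
f_\theta(v):=\exp\Big(-\frac{\theta v}{2}-\frac{(1-\theta)^2v^2}{4}\Big)
\le\e^{1/4-v/2}.
\end{equation}
Let $k=0$, or let $k=2$, $\ell\ge a/2$ and $t\le a^2/48$. Since
$h_t''(s)=\frac14(s/t)^3g_t(s)(1-6t/s^2)$, in both cases
\begin{equation*}
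\tfrac18(s/t)^{k+1}g_t(s)\le h_t^{(k)}(s)\le(s/t)^{k+1}g_t(s),\qquad s\ge\ell.
\end{equation*}
In $F_t^{(k)}(\ell)=\int_0^\infty w(s)h_t^{(k)}(\ell+s)\,ds$ we split $w$
according to \eqref{front} and substitute $s=\tau v$. By \eqref{scaling}, the
contribution of $cs^m/m!$ equals, up to a factor in $[\frac18,1]$,
\begin{equation*}
\frac{c}{m!}\,\tau^{m-k}g_t(\ell)J_k(\theta),\qquad
J_k(\theta):=\int_0^\infty v^m\big(\theta+(1-\theta)^2v\big)^{k+1}
f_\theta(v)\,dv.
\end{equation*}
The function $J_k$ is strictly positive on $[0,1]$, and continuous by
\eqref{f}. The modulus of the remaining contribution is at most
\begin{equation*}
C_0\,\tau^{m-k+1}g_t(\ell)\int_0^\infty
v^{m+1}(1+v)^{k+1}\e^{C_0\tau v+1/4-v/2}\,dv.
\end{equation*}
As $\tau\le\sqrt t$, this is $O(\sqrt t)\,\tau^{m-k}g_t(\ell)$ for small $t$,
uniformly in $\ell$. Both estimates follow. For $k=0$ the factor in
$[\frac18,1]$ equals $1$. For fixed $\ell>0$ we have $\theta\to1$ and
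$\tau\ell/t\to1$ as $t\to0$, and $J_0(1)=2^{m+1}m!$. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $(p,q)\in\Pi(x,y)$. Put $\ell=\ell_{pq}$, $\xi=2(a_p-x_p)$ and
$\eta=2(a_q-y_q)$, so that $\xi,\eta\in[0,\infty]$, and define
\begin{equation}\label{Phi}
\Phi_t^{pq}(x,y)=F_t(\ell)-F_t(\ell+\xi)-F_t(\ell+\eta)+F_t(\ell+\xi+\eta).
\end{equation}
By \eqref{gamma}, \eqref{wave}, \eqref{subord} and Fubini's theorem,
\begin{equation*}
\int_0^\infty\e^{-\vk^2t}\,\Phi^{pq}_t(x,y)\,dt
=\gamma_p(x)K_{pq}(\vk)\gamma_q(y)
\end{equation*}
for large $\vk$, and the integral of the modulus is bounded uniformly in $x,y$.
By \eqref{krein}, the continuous function
\begin{equation}\label{Gamma}
\Gamma_t(x,y):=\Gamma_t^D(x,y)+\sum_{(p,q)\in\Pi(x,y)}\Phi_t^{pq}(x,y)
\end{equation}
thus has the Laplace transform $G(x,y;\vk)$. By uniqueness of the Laplace
transform, $\Gamma_t$ and $\e^{t\Delta(\cM,\ua)}$ have the same matrix elements
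between bounded functions of compact support. Hence $\Gamma_t\ge0$, and by
monotone convergence $\Gamma_t$ is the kernel of the semigroup on all of $\cH$.

It remains to show that for small $t$, with $\tau=\tau_t(\ell)$,
\begin{equation}\label{goal}
\Phi_t^{pq}(x,y)\asymp\min\{1,\xi/\tau\}\min\{1,\eta/\tau\}\,\tau^mg_t(\ell).
\end{equation}

\emph{Case I:} $\ell<a/2$. Then $x_p,y_q<a/2$, so $\xi,\eta\ge a$. Both minima
in \eqref{goal} equal $1$ for $t\le a^2$. The function $\tau_t(\cdot)$ is
decreasing, and $g_t(\ell+\sigma)\le\e^{-a^2/4t}g_t(\ell)$ for $\sigma\ge a$.
By Lemma \ref{lem:F} the last three terms in \eqref{Phi} are
$O(\e^{-a^2/4t})F_t(\ell)$, and \eqref{goal} follows.

\emph{Case II:} $\ell\ge a/2$. Whether $\xi$ and $\eta$ are finite or not,
\begin{equation}\label{double}
\Phi_t^{pq}(x,y)=\tau^2\int_0^{\xi/\tau}\!\!\int_0^{\eta/\tau}
F_t''\big(\ell+\tau(v_1+v_2)\big)\,dv_2\,dv_1.
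\end{equation}
We have $\tau_t(\ell+\tau v)=\tau/(1+(1-\theta)^2v)$. So Lemma \ref{lem:F} and
\eqref{scaling} give
\begin{equation*}
\frac{F_t''(\ell+\tau v)}{\tau^{m-2}g_t(\ell)}
\asymp\big(1+(1-\theta)^2v\big)^{2-m}f_\theta(v),\qquad v\ge0.
\end{equation*}
The right-hand side is positive. Uniformly in $\theta\in[0,1]$, it is bounded
away from zero for $v\le2$, and by \eqref{f} it is at most $C\e^{-v/4}$ for all
$v\ge0$. Restricting the integral \eqref{double} to $v_1,v_2\le1$ gives the
lower bound in \eqref{goal}. The upper bound follows from
$\int_0^z\e^{-v/4}dv\le4\min\{1,z\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:varadhan}]
If $\varrho(x,y)=\infty$, the right-hand side of \eqref{Gamma} is zero. Let
$\varrho(x,y)<\infty$. For interior points $\ell,\xi,\eta>0$, so by Lemma
\ref{lem:F} we have $\Phi_t^{pq}=(1+o(1))F_t(\ell)$. For interior points of the
same edge, $\Gamma^D_t(x,y)$ is positive and equals $(1+o(1))g_t(x-y)$. Now
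\eqref{asymp} follows from \eqref{Gamma} and Lemma \ref{lem:F}.

By \eqref{twosided}, $\Gamma_t(x,y)>0$ for $t\le t_0$. Let $J$ be a
nondegenerate compact interval in the interior of the edge containing $y$. The
semigroup property and continuity give
\begin{equation*}
\Gamma_{t+s}(x,y)\ge\int_J\Gamma_t(x,z)\Gamma_s(z,y)\,dz.
\end{equation*}
Since $\varrho(x,z)$ and $\varrho(z,y)$ are finite for $z\in J$, strict
positivity for $t\le kt_0$ follows by induction on $k$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Two ends]
Let $n=2$, so that the graph is an interval or a pair of half-lines. By Theorem
\ref{thm:normal} the positive boundary conditions are the following.
\begin{itemize}
\item[(i)] $r=2$: $\upsi'+L\upsi=0$ with a Metzler matrix $L$.
\item[(ii)] $r=1$: $\upsi=u\,(U_1,U_2)^T$ and
$W_1\upsi'_1+W_2\upsi'_2+Hu=0$ for some $u\in\C$, where $U_p,W_p\ge0$,
$W_1U_1+W_2U_2=1$ and $H\in\R$. Here $N=0$, because $N$ annihilates $U$ and is
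nilpotent on the one-dimensional space $\Ker W$.
\item[(iii)] $r=0$: $\upsi_p=0$ and $\upsi_q=\sigma\upsi'_p$, where
$\{p,q\}=\{1,2\}$ and $\sigma\ge0$.
\end{itemize}
All of them generate positivity preserving semigroups, except for (iii) with
$\sigma>0$. Conditions of this last kind appear in \cite{HM} as examples of
non-generators. By Theorem \ref{thm:resolvent} their resolvents nevertheless
preserve positivity for large $\vk$. Thus the boundedness assumption in Theorem
\ref{thm:main}(ii) cannot be dropped.
\end{example}

\begin{example}[A non-symmetric distance]
On $[0,a]$ impose $\psi'(0)=0$ and $\psi(a)=\sigma\psi(0)$ with $\sigma>0$.
Here $U=(1,\sigma)^T$, $W=(1,0)$ and $H=0$. The semigroup preserves positivity,
although the conditions are not m-sectorial. We have
$Z(\vk)=\vk(\cosh\vk a-\sigma)/\sinh\vk a$. By Proposition \ref{prop:more},
$G(\vk)$ preserves positivity exactly when $\cosh\vk a>\sigma$, and the
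semigroup is sub-Markovian exactly when $\sigma\le1$. Corollary
\ref{cor:varadhan} gives
\begin{equation*}
-4t\log\Gamma_t(x,y)\to\min\{|x-y|,\,a-x+y\}^2,\qquad0<x,y<a.
\end{equation*}
\end{example}

\begin{example}[No internal edges]
If $\cI=\emptyset$, then by \eqref{K:Z} we have
$K(\vk)=\int_0^\infty\e^{-\vk s}U\e^{sH}W\,ds$ for large $\vk$. Hence, by
\eqref{krein} and \eqref{subord}, the kernels of the positivity preserving heat
semigroups on a star graph are precisely
\begin{equation*}
\Gamma_t(x,y)=\Gamma_t^D(x,y)+\int_0^\infty\big[U\e^{sH}W\big]_{pq}\,
h_t(x_p+y_q+s)\,ds,\qquad p\sim x,\quad q\sim y,
\end{equation*}
with $U,W,H$ as in Theorem \ref{thm:main}(iii). Both terms are nonnegative. For
$U=W=\1$ and symmetric $H$ this is another form of the kernel computed in
\cite[Theorem 7.2]{KS}.
\end{example}

\end{document}
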